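\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\bS{{\mathbb S}}
\def\cT{{\mathcal T}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}
\title[Asymptotic currents and the ring of conditions]{Asymptotic currents of exponential analytic sets and the ring of conditions for $\C^n$}
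\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every exponential analytic set in $\C^n$ has a limit under contraction by homotheties. In each codimension the normalized currents of integration converge to a polyhedral current, which is computed from the tropical fan of an algebraic model of the set. The exponents may be complex, and no general position is assumed. In particular, Kazarnovskii's weak density is always the actual density of isolated points. The ring of conditions for $\C^n$ can therefore be defined by counting intersection points. We show that in degrees below $n$ it is the ring of limit currents.
\end{abstract}
\maketitle

\section{Exponential sums, models and densities}\label{s1}

By an \emph{exponential sum} (ES) we mean a finite linear combination of functions $e^{\gamma(z)}$, $\gamma\in(\C^n)^*$. Its \emph{Newton polytope} is the convex hull of the exponents $\gamma$ that occur in it. A finite system of ESs defines an \emph{exponential analytic set} (EAS), which is called \emph{quasialgebraic} if all exponents are real. We determine the behaviour at infinity of an arbitrary EAS and apply the result to intersection theory.

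Choose a finitely generated group $G\subset(\C^n)^*$ containing the exponents of the system, and a $\Z$-basis $\lambda_1,\dots,\lambda_N$ of $G$. Put
$$
\lambda=(\lambda_1,\dots,\lambda_N)\colon\C^n\to\C^N,\qquad \T=(\C\setminus0)^N,\qquad \omega=\exp\circ\lambda\colon\C^n\to\T .
$$
The winding $\omega$ has Zariski dense image, and our equations are pull-backs of Laurent polynomials. The next definition follows \cite{K20}.

\begin{definition}
The zero set $M\subset\T$ of these Laurent polynomials is the \emph{model} of the EAS $X=\omega^{-1}M$. If $M$ has pure codimension $k$, then $X$ is \emph{equidimensional of algebraic codimension} $k$. The \emph{toric shifts} of $X$ are the sets
$$X_\zeta=\{z\in\C^n\colon \exp(\zeta+\lambda z)\in M\},\qquad\zeta\in\C^N.$$
\end{definition}

Equidimensionality and algebraic codimension do not depend on $G$. For an algebraic or analytic set $V$ we write $V^{(k)}$ for the union of its irreducible components of codimension $k$, without multiplicities.

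\begin{definition}
Let $N(X,r)$ be the number of isolated points of $X$ with $|z|<r$, and let $\sigma_n$ be the volume of the unit ball of $\R^n$. The \emph{density} of $X$ is $d_n(X)=\lim_{r\to\infty}N(X,r)/(\sigma_nr^n)$, if this limit exists.
\end{definition}

The ring of conditions for $\C^n$ was constructed by Kazarnovskii, in \cite{K20,K22} for real exponents and in \cite{K25} for complex ones. The construction rests on the \emph{weak density} $d_w(X)$, a number computed from the tropical fan of the model. Its relation to actual points is established for sufficiently general toric shifts; see \cite[Theorem 5]{K20}, where $\re\zeta$ has to be far from finitely many subspaces, and \cite[\S6]{K25}. The asymptotic formula for the zeros of $n$ ESs is known under a nondegeneracy condition and for almost all coefficients \cite{K81,K84,K26}. For real exponents, densities in a strip are studied by means of Weyl's equidistribution theorem in \cite{So,Es}. Gallinaro \cite{Ga} proved, for complex exponents, that $X$ is nonempty whenever a natural dimension condition holds. For a subvariety of the torus itself, convergence to a tropical current is a theorem of Babaee \cite{Ba}; see \cite{BD} for slices of such currents.

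Theorem \ref{main} below holds for all exponents, all coefficients and all codimensions, uniformly in the toric shift. In particular it gives $d_n=d_w$. The obstacles are components of excess dimension and small divisors (Example \ref{ex}), which can make the logarithm of an ES arbitrarily negative on parts of an EAS. We avoid them by estimating $d\arg f$ in place of $\log|f|$, and by an induction on codimension which uses the invariant measures of the winding on a toric variety. Several ingredients are borrowed. Uniform local finiteness goes back to Khovanskii \cite{Kh}, toric tongues are taken from \cite{K20}, and the behaviour of the winding at the boundary of a tropical compactification is also the basis of \cite{Ga}.

\section{The tropical current of an EAS}\label{s2}

Throughout, $0\le k\le n$, and we use the following notation:
\par\smallskip
-- $p=n-k$ and $q=2n-k$; $B_r$ is the open ball of radius $r$ about $0$;

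-- $\beta=\frac i2\sum dz_j\wedge d\bar z_j$ and $d^c=\frac1{2\pi i}(\partial-\bar\partial)$, so that $d^c\log|f|=\frac1{2\pi}d\arg f$;

-- $\phi_r=\sum\phi_{IJ}(z/r)\,dz_I\wedge d\bar z_J$ for a test form $\phi=\sum\phi_{IJ}(z)\,dz_I\wedge d\bar z_J$;

-- $h_\Delta(z)=\max_{\gamma\in\Delta}\re\gamma(z)$ for a convex polytope $\Delta\subset(\C^n)^*$;

-- $H_\Gamma(v)=\max_{\gamma\in\Gamma}\langle\gamma,v\rangle$ for a lattice polytope $\Gamma\subset(\R^N)^*$, and $\cK_\Gamma$ is the weighted corner locus of $H_\Gamma$.
\par\smallskip
The facts from tropical geometry that we need are collected in Section \ref{s7}. If $M\subset\T$ has pure codimension $k$, its tropical fan is an integer combination of stable intersections of hypersurfaces:
\begin{equation}\label{rep}
\Trop M=\sum\nolimits_ac_a\,\cK_{\Gamma_{a1}}\cdots\cK_{\Gamma_{ak}} .
\end{equation}

\begin{definition}\label{dfT}
For $v\in\R^N$ define a current on $\C^n$ by Bedford--Taylor products,
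$$
\cT_{M,v}=\sum\nolimits_ac_a\,dd^cH_{\Gamma_{a1}}(v+\re\lambda z)\wedge\dots\wedge dd^cH_{\Gamma_{ak}}(v+\re\lambda z).
$$
We call $\cT_M=\cT_{M,0}$ the \emph{tropical current}. It is zero if $M$ is empty.
\end{definition}

Call a real subspace $E\subset\C^n$ \emph{spanning} if $E+iE=\C^n$. It is fibred by translates of $E\cap iE$. Let $[E]$ be the integral of the currents of these translates with respect to a Lebesgue measure on $E/(E\cap iE)$. The following properties hold for every linear map $\lambda$ and are proved in Section \ref{s7}.
\par\smallskip\noindent
[{\bf1}] $\cT_{M,v}$ is closed, positive, independent of the representation \eqref{rep}, and additive over the components of $M$. Its mass in $B_r$ is at most $Cr^q$. The function $v\mapsto\langle\cT_{M,v},\phi\rangle$ is Lipschitz on $\R^N$, and $r^{-q}\langle\cT_{M,v},\phi_r\rangle=\langle\cT_{M,v/r},\phi\rangle$.
\par\noindent
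[{\bf2}] There are finitely many spanning subspaces $E_j$ of real codimension $k$ such that every $\cT_{M,v}$ is supported in a set $\bigcup_j(a_j+E_j)$. Only the vectors $a_j$ depend on $v$.
\par\noindent
[{\bf3}] $\cT_M$ is a finite sum of currents $\mathbf 1_P[E]$, where $E$ is spanning of codimension $k$ and $P\subset E$ is a polyhedral cone.

\begin{theorem}\label{main}
Let $X$ be any EAS, with model $M$, and let $\phi$ be a test form of bidegree $(p,p)$. Then
$$
\lim_{r\to\infty}\ \sup_{\zeta\in\C^N}\Big|\,r^{-q}\int_{X_\zeta^{(k)}}\phi_r-\big\langle\cT_{M^{(k)},\,\re\zeta/r},\phi\big\rangle\Big|=0 .
$$
In particular, $r^{-k}\big[r^{-1}X_\zeta^{(k)}\big]\to\cT_{M^{(k)}}$ for every fixed $\zeta$.
\end{theorem}

For $k=n$ the current $\cT_M$ is a measure, homogeneous of degree $n$, so it does not charge spheres about $0$. The number $\sigma_n^{-1}\cT_M(B_1)$ is the weak density. Indeed, both are linear in the class \eqref{rep}, and for a product of hypersurfaces both equal $n!\,\mathfrak p(\Delta_1,\dots,\Delta_n)$, where $\mathfrak p$ is the mixed pseudovolume of the Newton polytopes \cite[\S1.4]{K25}.

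\begin{corollary}\label{dens}
{\rm(1)} Every EAS has a density, namely $d_n(X)=\sigma_n^{-1}\cT_{M^{(n)}}(B_1)$. If $X$ is equidimensional of algebraic codimension $n$, then $d_n(X_\zeta)=d_w(X)$ for all $\zeta$.

{\rm(2)} Fix the exponents of $n$ ESs with Newton polytopes $\Delta_1,\dots,\Delta_n$. For all coefficients outside an algebraic hypersurface, their isolated common zeros have density $n!\,\mathfrak p(\Delta_1,\dots,\Delta_n)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $k=n$. For (2) use also (T3) of Section \ref{s7}.
\end{proof}

\begin{theorem}\label{nonzero}
Let $M$ have pure codimension $k$. The following are equivalent:

{\rm(i)} $\cT_M\neq0$;\quad {\rm(ii)} $X_\zeta^{(k)}\ne\emptyset$ for some $\zeta$;\quad {\rm(iii)} $X_\zeta^{(k)}\ne\emptyset$ for all $\zeta$.
\end{theorem}

The equivalence of (ii) and (iii) is in essence the main theorem of \cite{Ga}. Together with (i) it becomes quantitative.

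\begin{corollary}
If $n$ ESs in $\C^n$ have one isolated common zero, then their isolated common zeros have positive density.
\end{corollary}
\begin{proof}
All components of the model have codimension at most $n$, and an isolated zero can be mapped only to those of codimension $n$. Apply Theorem \ref{nonzero} to $M^{(n)}$, and then Corollary \ref{dens}.
\end{proof}

\begin{example}\label{ex}
No rate of convergence holds in Corollary \ref{dens}, even for real exponents. Let $X\subset\C^2$ be given by $e^{z_1}=1$, $e^{z_2}=e^{\alpha z_1}-1$, with $\alpha\in\R$. For irrational $\alpha$ the tropical current is $(2\pi)^{-2}$ times Lebesgue measure on $i\R^2$, so $N(X,r)\sim r^2/4\pi$. Let $\eps(r)\to0$ be any positive function. We claim that for some irrational $\alpha$
\begin{equation}\label{slow}
N(X,r)<\big(\tfrac1{4\pi}-\eps(r)\big)r^2
\end{equation}
for arbitrarily large $r$. The line $z_1=2\pi im$ contains at most $1+\pi^{-1}(r^2-4\pi^2m^2)^{1/2}$ points of $X\cap B_r$. Given a fraction $a/b$, the sum of these bounds over $m\notin b\Z$ is $(1-1/b)r^2/4\pi+O(r)$. For any $j$ we can fix $r>j$ such that this sum is less than the right side of \eqref{slow}. If $\alpha$ is close enough to $a/b$, then $|e^{2\pi i\alpha m}-1|<e^{-r}$ for all $m\in b\Z$ with $|m|\le r$, and these lines contribute nothing. So the set of $\alpha$ satisfying \eqref{slow} for some $r>j$ contains a neighbourhood of $\mathbb Q$. Baire's theorem proves the claim.
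\end{example}

\section{The ring of conditions}\label{s3}

Let $\cR^k$ be the group generated by the currents $dd^ch_{\Delta_1}\wedge\dots\wedge dd^ch_{\Delta_k}$ for all convex polytopes $\Delta_i\subset(\C^n)^*$, with $\cR^0=\Z$. The Bedford--Taylor product is symmetric, and $dd^ch\wedge T=dd^c(hT)$ depends only on the current $T$. Hence $\bigoplus\cR^k$ is a commutative ring. These currents are studied in \cite{K14} under the name of exponential tropical varieties.

For an equidimensional EAS $X$ of algebraic codimension $k$, put $\cT_X=\cT_M\in\cR^k$. By Theorem \ref{main} this current depends only on the set $X$ and on $k$.

\begin{theorem}\label{inter}
Let $X,Y$ be equidimensional EASs of algebraic codimensions $k,l$, where $k+l\le n$. There is a nonzero ES $f$ such that, if $f(w)\ne0$, the EAS $(w+X)\cap Y$ is equidimensional of algebraic codimension $k+l$ (or empty) and has current $\cT_X\wedge\cT_Y$. If $k+l=n$, then for all such $w$
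$$
d_n\big((w+X)\cap Y\big)=\sigma_n^{-1}(\cT_X\wedge\cT_Y)(B_1).
$$
\end{theorem}
\begin{proof}
Take models $M,W$ in a common torus. The model of $(w+X)\cap Y$ is $\omega(w)M\cap W$. By (T3), its tropical fan is $\Trop M\cdot\Trop W$ whenever $\omega(w)$ lies outside a certain algebraic hypersurface. The equation of this hypersurface pulls back to a nonzero ES. Now use Definition \ref{dfT} and Corollary \ref{dens}.
\end{proof}

\begin{definition}
For $k+l=n$, this common density is the \emph{intersection index} $I(X,Y)$. Let $\mathcal E^k$ be the group of integer combinations of equidimensional EASs of algebraic codimension $k$, modulo those whose index with every EAS of algebraic codimension $n-k$ is zero.
\end{definition}

By Corollary \ref{dens} this is the index of \cite{K20,K25}, now obtained by counting points. In \cite{K25} the ring of conditions is presented as a ring of polytopes modulo the kernel of the pseudovolume pairing. The next theorem computes that quotient. It extends \cite[Theorem 4]{K20} to complex exponents.

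\begin{theorem}\label{ring}
The map $X\mapsto\cT_X$ induces an isomorphism $\mathcal E^k\to\cR^k$ for $k<n$, and $d_n$ induces an isomorphism $\mathcal E^n\to\R$. Intersection after a general translation corresponds to the wedge product.
\end{theorem}
\begin{proof}
By (T3), every generator of $\cR^k$ is the current of an intersection of $k$ hypersurfaces with general coefficients. So both maps are onto. In view of Theorem \ref{inter}, it remains to show that for $k<n$ and $0\ne T\in\cR^k$ there is $T'\in\cR^{n-k}$ with $(T\wedge T')(B_1)\neq0$.

By [{\bf3}] we can write $T=\sum c_P\mathbf 1_P[E_P]$, where $c_P\ne0$ and the $q$-dimensional cones $P$ meet in smaller dimension. Suppose that $k<n-1$. Take a point $z_0$ interior to one cone $P$ and outside the others. Take a linear form $\mu$ which is nonzero on $E_P\cap iE_P$ and has $\re\mu(z_0)=0$. Then $dd^c\max(0,\re\mu)\wedge T$ is nonzero near $z_0$. Repeating this, we may assume that $k=n-1$.

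Suppose that $(dd^ch\wedge T)(B_1)=0$ for all $h=h_\Delta$. By homogeneity the measure $dd^ch\wedge T$ annihilates all radial test functions $\psi(|z|^2)$. Let $\pi_P$ be the orthogonal projection onto the complex line $E_P\cap iE_P$. Integration by parts gives, with constants $c'_P\ne0$,
$$
0=\langle T,h\,dd^c\psi(|z|^2)\rangle=\sum c'_P\int_Ph(z)\big(\psi'(|z|^2)+\psi''(|z|^2)|\pi_Pz|^2\big)\,d\vol_{n+1}.
$$
Choose $\psi$ with $J=\int_0^\infty\rho^{n+1}\psi'(\rho^2)\,d\rho\ne0$. Since $\int_0^\infty\rho^{n+3}\psi''(\rho^2)\,d\rho=-\frac{n+2}2J$, in polar coordinates we get
$$
\sum c'_P\int_{P\cap\{|u|=1\}}h(u)\Big(1-\frac{n+2}2|\pi_Pu|^2\Big)du=0 .
$$
Differences of support functions of polytopes are dense in the continuous functions on the sphere. The expression in brackets is analytic on the unit sphere of $E_P$ and equals $-n/2$ at some point, so it is nonzero almost everywhere. Hence all $c'_P$ vanish, a contradiction.
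\end{proof}

\section{Volume estimates}\label{s4}

In this section $\lambda\colon\C^n\to\C^N$ is an arbitrary linear map and $M$ has pure codimension $k$. Constants $C$ never depend on $\zeta$ or $r$. We write:
\par\smallskip
-- $\Lambda_\zeta(z)=\zeta+\lambda z$, $L=\lambda(\C^n)$, and $\widetilde M=\exp^{-1}M$;

-- $M^\circ$ for the Zariski open set of smooth points $t\in M$ with $T_tM+L=\C^N$, tangent spaces being translated to the Lie algebra;

-- $X^\circ_\zeta=\Lambda_\zeta^{-1}\widetilde{M^\circ}$; for a second variety $W$ we write $Y_\zeta$ and $Y^\circ_\zeta$.
\par\smallskip
The set $X_\zeta^\circ$ is a manifold of dimension $p$. Its closure is a union of components of $X_\zeta$, so $[X_\zeta^\circ]$ is a closed positive current. Note that $X^\circ_{\zeta+\lambda a}=X^\circ_\zeta-a$. The pairs $(z,\zeta)$ with $z\in X^\circ_\zeta$ form a manifold on which $\zeta$ is a submersion. Hence, for every open $U\subset\C^n\times\C^N$,
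\begin{equation}\label{lsc}
\zeta\mapsto\vol\{z\in X_\zeta^\circ\colon(z,\zeta)\in U\}\quad\text{is lower semicontinuous.}
\end{equation}

We use two classical facts on an analytic set $Y$ of pure dimension $m$; see \cite{Ch,De}. The first is Lelong's theorem: $\rho^{-2m}\vol(Y\cap B(a,\rho))$ is nondecreasing in $\rho$, and is at least $\pi^m/m!$ if $a\in Y$. The second is the Poincar\'e--Lelong formula: if a holomorphic $f$ vanishes on no component of $Y$, then $\frac1{2\pi}d(d\arg f\wedge[Y])$ is the divisor of $f$ on $Y$.

Partition the finitely many varieties under discussion into smooth algebraic strata, compatibly with their singular loci. Call $\zeta$ \emph{general} if $\exp\circ\Lambda_\zeta$ is transversal to all strata. For such $\zeta$ the preimage of a variety of codimension $l$ has codimension at least $l$, and $X^\circ_\zeta$ is dense in $X_\zeta$.

\begin{lemma}\label{sard}
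Almost every point of $\C^N$, and almost every point of each subspace $\zeta_0+i\R^N$, is general.
\end{lemma}
\begin{proof}
The other points are critical values of the holomorphic maps $\C^n\times\widetilde M_j\to\C^N$, $(z,w)\mapsto w-\lambda z$, where $M_j$ are the strata. By the rank theorem they lie in countably many complex submanifolds of positive codimension. Such a submanifold meets $\zeta_0+i\R^N$ in a null set.
\end{proof}

\begin{lemma}\label{local}
Fix $R$. Let $f$ be either a fixed linear function of $z$, or $F\circ\exp\circ\Lambda_\zeta$ for a fixed Laurent polynomial $F$. Then for all $\zeta$
$$
\vol(X_\zeta^\circ\cap B_R)\le C,\qquad\int_{X_\zeta^\circ\cap B_R\cap\{f\ne0\}}|d\arg f|\,d\vol\le C .
$$
\end{lemma}
\begin{proof}
Consider the sets $X^\circ_\zeta\cap B_R$ and the graphs of $f/|f|$ over their parts where $f\ne0$. With $e^\zeta\in\T$ as parameter, they form families definable in the o-minimal structure $\R_{\rm an}$. They have real dimension at most $2p$ and lie in a fixed ball. The number of connected components of their sections by affine subspaces is uniformly bounded \cite{DM}. By the Cauchy--Crofton formula their $2p$-volumes are uniformly bounded \cite[Chapter 5]{YC}. The volume of the graph is $\int(1+|d\arg f|^2)^{1/2}d\vol$.
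\end{proof}

\begin{proposition}\label{bez}
$\vol(X_\zeta^\circ\cap B_r)\le Cr^{q}$ for all $\zeta$ and all $r\ge1$.
\end{proposition}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. We may assume that $M$ is irreducible and, by \eqref{lsc}, that $\zeta$ is general. Choose an irreducible $W\supset M$ of codimension $k-1$, and a Laurent polynomial $F$ vanishing on $M$ but not on $W$. Then $f=F\circ\exp\circ\Lambda_\zeta$ vanishes on no component of $Y_\zeta$, and its divisor on $Y_\zeta$ is at least $[X^\circ_\zeta]$. Take $g\ge0$ smooth, equal to $1$ on $B_1$ and supported in $B_2$. Then
$$
p!\,\vol(X^\circ_\zeta\cap B_r)\le\frac1{2\pi}\int_{Y_\zeta}d\arg f\wedge d(g\beta^p)_r\le\frac Cr\int_{Y_\zeta\cap B_{2r}}|d\arg f|\,d\vol .
$$
By Lelong's theorem and the induction hypothesis, a maximal $1$-separated subset of $Y_\zeta\cap B_{2r}$ has at most $Cr^{q+1}$ points. The unit balls about these points cover $Y_\zeta\cap B_{2r}$. By Lemma \ref{local} each contributes at most $C$ to the last integral.
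\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

After rescaling we may assume that $\phi$ is supported in $B_1$. For $M$ of pure codimension $k$ put
$$
\Phi_r(\zeta)=r^{-q}\int_{X^\circ_\zeta}\phi_r,\qquad\tau_r(\zeta)=\langle\cT_{M,\re\zeta/r},\phi\rangle .
$$
These functions are bounded uniformly in $r\ge1$ and are $2\pi i\Z^N$-periodic. The main step is the following statement, where $\|\cdot\|$ is the essential supremum over $\C^N$.
\par\smallskip\noindent
$({\rm A}_k)$\quad \emph{$\|\Phi_r-\tau_r\|\to0$ for every $M$ of pure codimension $k$ and every $\phi$.}
\par\smallskip
Statement $({\rm A}_0)$ is trivial.

\subsection{Averaging over small shifts}
Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $dA$ be the area form of a complex variable $s$. For $0<\delta<1$ define a smooth probability density $\kappa$ on the disc $D_\delta=\{|s|<\delta\}$ by
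$$\kappa\,dA=-\tfrac1{2\pi}\,d\chi(|s|/\delta)\wedge d\arg s.$$
Let $Q_i$ be convolution with $\kappa$ in the variable $\zeta_i$, and let $Q=Q_1\cdots Q_N$.

Fix $\zeta$ and a coordinate vector $e_i$. We apply Section \ref{s4} to the linear map $(z,s)\mapsto\lambda z+se_i$. Let $X'\subset\C^{n+1}$ be the closure of the resulting manifold of dimension $p+1$. The points of this manifold at which $s$ is a submersion form the sets $X^\circ_{\zeta+se_i}$. Hence, for a function $w(s)$ and a form $\psi$ on $\C^n$,
\begin{equation}\label{fub}
\int_{X'}w(s)\,dA\wedge\psi=\int_\C w(s)\Big(\int_{X^\circ_{\zeta+se_i}}\psi\Big)dA .
\end{equation}
If $|\nabla s|$ is the norm of $ds$ on $X'$, then $dA\wedge\beta^p=p!\,|\nabla s|^2d\vol$ on $X'$.

\begin{proposition}\label{smooth}
For fixed $\delta$ we have $\|Q\Phi_r-\tau_r\|\to0$ as $r\to\infty$.
\end{proposition}
\begin{proof}
We first show that, with $C$ depending on $\delta$,
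\begin{equation}\label{hol}
|Q_i\Phi_r(\zeta+ae_i)-Q_i\Phi_r(\zeta)|\le C\Big(\frac{1+|a|}r\Big)^{1/2},\qquad|a|\le r.
\end{equation}
By periodicity we may assume that $|\im a|\le\pi$. Let $U$ be the $1$-neighbourhood of the segment $[0,a]$. The contraction of $dA$ with the vector $a$, multiplied by $-\int_0^1\kappa(s-xa)\,dx$, is a $1$-form $\eta$ supported in $U$. It satisfies $|\eta|\le C$ and $d\eta=(\kappa(s-a)-\kappa(s))\,dA$. Put $X''=X'\cap(B_r\times U)$. By \eqref{fub} and the closedness of $[X']$, the left side of \eqref{hol} equals
$$
r^{-q}\Big|\int_{X'}\eta\wedge d\phi_r\Big|\le Cr^{-q-1}\Big(\int_{X''}|\nabla s|^2d\vol\Big)^{1/2}(\vol X'')^{1/2}.
$$
By \eqref{fub} and Proposition \ref{bez}, the last integral is at most $C(1+|a|)r^q$. Proposition \ref{bez} in $\C^{n+1}$ shows that $X'$ has volume at most $Cr^{q+2}$ in $B_{20r}$. This ball contains the disjoint translates of $X''$ by $s\mapsto s+2\pi ij$, $0\le j\le r$, and they all lie in $X'$. So $\vol X''\le Cr^{q+1}$, which proves \eqref{hol}.

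Let $\rho$ be a smooth probability density on $\C^N$ supported in $B_\eps$, $\eps<1$, and let $\rho^r=r^{-2N}\rho(\cdot/r)$. Applying \eqref{hol} in each variable gives
$$\|Q\Phi_r-Q\Phi_r*\rho^r\|\le C(\eps+1/r)^{1/2}.$$
By [{\bf1}], $\|\tau_r-Q\tau_r*\rho^r\|\le C(\eps+1/r)$. Finally, $\|(\Phi_r-\tau_r)*\rho^r\|\to0$ by Corollary \ref{macro} in Section \ref{s7}. Let $r\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Invariant measures of the winding}
Let $\bS\subset\T$ be the compact torus. The next lemma is the only point in the proof where the independence of $\lambda_1,\dots,\lambda_N$ over $\Z$ is used.

\begin{lemma}\label{inv}
Let $\overline\T$ be a complete toric variety and $E\subset\C^n$ a spanning subspace. Every $\omega(E)$-invariant probability measure $\mu$ on $\overline\T$ is $\bS$-invariant.
\end{lemma}
\begin{proof}
Let $O$ be a $\T$-orbit with $\mu(O)>0$. It is a quotient torus of $\T$, and its characters form a subgroup $G_O\subset G$. For $\gamma\in G_O$, push $\mu|_O$ forward by the logarithm of the modulus of this character. We get a finite nonzero measure on $\R$, invariant under translation by $\re\gamma(E)$. So $\re\gamma=0$ on $E$, and $\omega(E)$ acts on $O$ through the compact torus of $O$. A nonzero $\gamma$ cannot vanish on $E$, because $E$ is spanning. So no nontrivial character of $O$ is trivial on $\omega(E)$, and the image of $\omega(E)$ is dense in that compact torus. Since the stabilizer of $\mu|_O$ is closed, the lemma follows.
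\end{proof}

\subsection{Subvarieties carry no volume}
For $W$ of pure codimension $k$ and a subvariety $M'\subset\T$, put
$$
V(\zeta,r,\delta)=\vol\{z\in Y^\circ_\zeta\cap B_r\colon\dist(\Lambda_\zeta z,\widetilde{M'})<\delta\}.
$$

\begin{proposition}\label{nc}
Assume $({\rm A}_k)$. If all components of $M'$ have codimension greater than $k$, then
$$\lim_{\delta\to0}\ \limsup_{r\to\infty}\ \sup_\zeta\,r^{-q}\,V(\zeta,r,\delta)=0.$$
\end{proposition}
\begin{proof}
By \eqref{lsc} it is enough to consider almost all $\zeta$. Let $\Pi=\bigcup(a_j+E_j)$ be the set that [{\bf2}] provides for $\cT_{W,\re\zeta}$, and let $\Pi_R$ be its $R$-neighbourhood.
\par\smallskip
\textbf{(1)} \emph{For every $\eps>0$ there is $R$ such that $\vol(Y^\circ_\zeta\cap B_r\setminus\Pi_{2R})\le\eps r^q$ for all large $r$ and almost all $\zeta$.}

Let $\nu$ and $\nu^0$ be the products of $[Y_\zeta^\circ]$ and of $\cT_{W,\re\zeta}$ with $\beta^p/p!$. Let $b$ be a smooth radial probability density on $B_1$, and put $b^R=R^{-2n}b(\cdot/R)$. Translation of $z$ by $a$ amounts to replacing $\zeta$ by $\zeta+\lambda a$. So $({\rm A}_k)$ and Fubini's theorem give, for almost all $\zeta$,
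$$|(\nu-\nu^0)*b^R|\le\eps_RR^{-k}\quad\text{on }\C^n,$$
where $\eps_R\to0$ does not depend on $\zeta$. Let $0\le g\le1$ be smooth, equal to $1$ on $B_2$ and supported in $B_3$, and let $g_r=g(\cdot/r)$. The function $\nu^0*b^R$ vanishes outside $\Pi_R$. Hence, for $r\ge R$,
\begin{align*}
\nu(B_r\setminus\Pi_{2R})&\le\int_{\C^n\setminus\Pi_R}g_r\cdot(\nu*b^R)\\
&=\int_{\C^n}g_r\cdot\big((\nu-\nu^0)*b^R\big)-\int_{\Pi_R}g_r\cdot\big((\nu-\nu^0)*b^R\big).
\end{align*}
By Proposition \ref{bez} and [{\bf1}], the first term on the right is $\int g_r\,d(\nu-\nu^0)+O(Rr^{q-1})$. This is $o(r^q)$ by $({\rm A}_k)$. The second term is at most $C\eps_Rr^q$ in absolute value, because $\Pi_R\cap B_{3r}$ has volume at most $CR^kr^q$. This proves (1).
\par\smallskip
\textbf{(2)} Fix $R$, and define a function on $\T$ by $\psi_\delta(e^\zeta)=V(\zeta,2R+1,\delta)$. By Lemma \ref{local} it is bounded independently of $\delta$. Choose $a_j$ orthogonal to $E_j$. The part of $V(\zeta,r,\delta)$ lying within $2R$ of $a_j+E_j$ is at most
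$$C\int_{E_j\cap B_{2r}}\psi_\delta\big(e^\zeta\omega(a_j)\omega(x)\big)\,dx .$$
So it suffices to prove the following. Let $E$ be spanning, $\delta_m\to0$, $r_m\to\infty$ and $t_m\in\T$. Let $\mu_m$ be the image of the normalized Lebesgue measure of $E\cap B_{r_m}$ under $x\mapsto t_m\omega(x)$. Then
\begin{equation}\label{erg}
\int\psi_{\delta_m}\,d\mu_m\to0 .
\end{equation}

\textbf{(3)} Take a compactification $\overline\T$ as in (T1), so that $\overline{M'}$ meets every orbit in codimension greater than $k$. For $y\in\overline\T$ put $S_y=\{z\colon\omega(z)y\in\overline{M'}\}$. Let $Z$ be the set of $y$ for which $S_y$ has dimension at least $p$ at one of its points in $\overline B_{2R+1}$. By semicontinuity of fibre dimension, $Z$ is closed. The variety $\{t\in\T\colon ty\in\overline{M'}\}$ has codimension greater than $k$. Lemma \ref{sard}, applied to it, shows that for every $y$ we have $ty\notin Z$ for almost all $t\in\bS$. Thus every $\bS$-invariant probability measure vanishes on $Z$.

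We claim that $\psi_{\delta}(t)\to0$ if $\delta\to0$ and $t$ tends to a point $y\notin Z$. The sets whose volumes define $\psi_\delta(t)$ accumulate only on the compact set $S_y\cap\overline B_{2R+1}$, which has zero $2p$-dimensional Hausdorff measure. Cover it by finitely many open balls of radii $\rho_i<1$ with $\sum\rho_i^{2p}<\eps$. By Lemma \ref{local} and Lelong's theorem, the volume of any $Y^\circ_\zeta$ in these balls is at most $C\eps$. This proves the claim. It follows that $\psi_\delta\to0$ uniformly on $F\cap\T$ for each compact $F\subset\overline\T\setminus Z$.

Passing to a subsequence, assume that $\mu_m\to\mu$ on $\overline\T$. The limit is $\omega(E)$-invariant, so $\mu(Z)=0$ by Lemma \ref{inv}. Choose a closed neighbourhood $U$ of $Z$ with $\mu(U)<\eps$. Then $\mu_m(U)<\eps$ for large $m$, while $\psi_{\delta_m}\to0$ uniformly outside $U$. This proves \eqref{erg}.
\end{proof}

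\subsection{The induction step}
Assume $({\rm A}_{k-1})$, where $1\le k\le n$. To prove $({\rm A}_k)$ we may take $M$ irreducible. We show that for each $i$
\begin{equation}\label{step}
\lim_{\delta\to0}\ \limsup_{r\to\infty}\|\Phi_r-Q_i\Phi_r\|=0 .
\end{equation}
Each $Q_i$ has norm $1$, so $\|\Phi_r-Q\Phi_r\|\le\sum_i\|\Phi_r-Q_i\Phi_r\|$. Hence \eqref{step} and Proposition \ref{smooth} imply $({\rm A}_k)$.

Let $W$ be the Zariski closure of $\exp(\C e_i)M$. If $W=M$, then $Q_i\Phi_r=\Phi_r$. Otherwise $W$ is irreducible of codimension $k-1$. Let $\zeta$ be general for $M$ and $W$. Then the divisor of $s$ on $X'$ is $[X_\zeta^\circ]$. Apply the Poincar\'e--Lelong formula to the test form $\chi(|s|/\delta)\phi_r$. By \eqref{fub} and the definition of $\kappa$, we obtain
$$
\Phi_r(\zeta)-Q_i\Phi_r(\zeta)=\frac{r^{-q}}{2\pi}\int_{X'}\chi(|s|/\delta)\,d\arg s\wedge d\phi_r .
$$
Let $z_1,\dots,z_m$ be a maximal $1$-separated subset of the projection of $X'\cap(B_r\times D_\delta)$ to $\C^n$. Lemma \ref{local}, with $f=s$, gives
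\begin{equation}\label{count}
|\Phi_r(\zeta)-Q_i\Phi_r(\zeta)|\le Cm\,r^{-q-1},
\end{equation}
where $C$ does not depend on $\delta$.

To estimate $m$, apply Lelong's theorem in the coordinates $(z,s/\delta)$ to balls of radius $1/2$ centred at points of $X'$ over $z_1,\dots,z_m$. These balls are disjoint. With integrals taken over $X'\cap(B_{2r}\times D_{2\delta})$, we get
$$
m\le C\int(\beta+\delta^{-2}dA)^{p+1}=C\int\beta^{p+1}+C(p+1)\delta^{-2}\int dA\wedge\beta^p .
$$
The last term is at most $Cr^q$, by \eqref{fub} and Proposition \ref{bez}. The projection to $\C^n$ maps the domain of integration into the set of $z\in Y_\zeta\cap B_{2r}$ with $\dist(\Lambda_\zeta z,\widetilde M)<2\delta$. A fibre of the projection either is a whole disc, and then consists of critical points, or has a bounded number of points. The bound comes from the degrees of the equations of $M$ in the $i$th variable. By the area formula,
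$$
m\le C\,V(\zeta,2r,2\delta)+Cr^q,
$$
where $V$ is formed from $W$ and $M'=M$. Proposition \ref{nc} in codimension $k-1$, where the exponent is $q+1$, and \eqref{count} now give \eqref{step}. Thus $({\rm A}_k)$ and the conclusion of Proposition \ref{nc} hold for all $k\le n$.

\subsection{All shifts}
Let $M$ have pure codimension $k$. The variety $M'=\overline{M^\circ}\setminus M^\circ\subset\T$ has codimension greater than $k$. Take a continuous function $0\le u\le1$ on $\C^N$ which is $0$ within distance $\delta/2$ of $\widetilde{M'}$ and is $1$ at distance $\delta$ or more. The function
$$\zeta\mapsto r^{-q}\int_{X^\circ_\zeta}u(\Lambda_\zeta z)\,\phi_r$$
is continuous, since it is an integral along the fibres of a submersion that is proper on the support of the integrand. It differs from $\Phi_r$ by at most $Cr^{-q}V(\zeta,r,\delta)$, where $V$ is formed from $W=M$ and $M'$. As $\tau_r$ is also continuous, $({\rm A}_k)$ and Proposition \ref{nc} imply
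\begin{equation}\label{allz}
\sup\nolimits_\zeta|\Phi_r(\zeta)-\tau_r(\zeta)|\to0 .
\end{equation}

\subsection{The remaining components}
Now let $M$ be arbitrary, and define $X^\circ_\zeta$ by means of $M^{(k)}$. In view of \eqref{allz}, it remains to compare $X_\zeta^{(k)}$ with the closure of $X^\circ_\zeta$.

Partition $M$ into finitely many smooth irreducible locally closed subvarieties $M_j$ on each of which $\dim\lambda^{-1}(T_tM_j)$ is constant. We require every $M^{(l)}$, and the singular locus of $M^{(k)}$, to be a union of strata. Let $M'$ be the closure of the union of the strata of codimension greater than $k$. Let $C_0$ be a component of exactly one of the two sets being compared. We show that $\Lambda_\zeta(C_0)\subset\widetilde{M'}$, and that $C_0$ is a component of the closure of $Y_\zeta^\circ$ for some $W$ in a fixed finite list of varieties of pure codimension $k$. By Proposition \ref{nc}, all such components together then have volume $o(r^q)$ in $B_r$, uniformly in $\zeta$.

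Suppose that $C_0$ is a component of the closure of $X_\zeta^\circ$ but not of $X_\zeta$. Then it lies in a larger component of $X_\zeta$, which is mapped into some $M^{(l)}$ with $l\ne k$. So $C_0$ is mapped into $M^{(k)}\cap M^{(l)}\subset M'$, and we take $W=M^{(k)}$.

Suppose that $C_0$ is a component of $X_\zeta^{(k)}$ which misses $X^\circ_\zeta$. Near a general point $z$ of $C_0$ we have $X_\zeta=C_0$, and $C_0$ is mapped into a single stratum $M_j$. Let $t$ be the image of $z$. The projection $\widetilde M_j\to\C^N/L$ has constant rank, so $\lambda^{-1}(T_tM_j)=T_zC_0$ has codimension $k$. In particular $M_j$ has codimension at least $k$. The point $t$ lies on no $M^{(l)}$ with $l<k$, because $X_\zeta$ has codimension $k$ at $z$. If $M_j$ had codimension $k$, it would therefore be open in the smooth part of $M^{(k)}$ and transversal to $L$, giving $z\in X_\zeta^\circ$. Hence $M_j\subset M'$.

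Fix generators of the ideal of the closure of $M_j$. Their differentials cut out $T_tM_j$, so the pull-backs of some $k$ of them have independent differentials at $z$. Let $W$ be the codimension $k$ part of the zero set of these $k$ polynomials. Then $Y^\circ_\zeta=C_0$ near $z$, and only finitely many $W$ arise in this way. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{nonzero}}\label{s6}

Theorem \ref{main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial. Assume (ii). By [{\bf1}] we may take $M$ irreducible. Put $\ell=N-k$. The map $\C^n\times\widetilde M\to\C^N$, $(z,w)\mapsto w-\lambda z$, has a source of pure dimension $N+p$ and a fibre of local dimension $p$. So it has rank $N$ somewhere, that is, $M^\circ\ne\emptyset$.
\par\smallskip
\textbf{(1)} \emph{Some maximal cone $K$ of $\Trop M$ satisfies $\C K+L=\C^N$.}

This is clear if $\ell=0$. Otherwise, take $t\in M^\circ$ and a complement $L'\subset L$ to $T_tM$. Let $\alpha$ be the invariant holomorphic $\ell$-form on $\T$ induced by a volume form on $\C^N/L'$. It is nonzero on $M_{\rm reg}$. Choose a smooth projective compactification of $M_{\rm reg}$ with simple normal crossing boundary. On it $\alpha$ has logarithmic poles.

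We use two results of Deligne \cite[2.3.5, 3.2.13]{Dl}: global logarithmic forms inject into cohomology, and morphisms of mixed Hodge structures are strict for the weight filtration. Since $H^\ell(\T)$ is pure of weight $2\ell$, the class of $\alpha$ does not lie in $W_{2\ell-1}H^\ell(M_{\rm reg})$. So $\alpha$ has a nonzero iterated residue at a point where $\ell$ boundary divisors meet. This residue equals $\pm\alpha(u_1,\dots,u_\ell)$, where $u_j\in\Z^N$ is the vector of orders of the coordinates of $\T$ along the $j$th divisor. The cone generated by $-u_1,\dots,-u_\ell$ lies in $\Trop M$ and has dimension $\ell$. So it has the same span as some maximal cone $K$. This proves (1).

By Proposition \ref{formula} in Section \ref{s7}, it follows that $\cT_{M,u}\ne0$ for some $u\in\R^N$.
\par\smallskip
\textbf{(2)} \emph{If $\cT_{M,u}\neq0$, then $\cT_{M,0}\ne0$.}

Put $\phi=\exp(-\sqrt{1+|z|^2})\,\beta^p$ and $\tau(x)=\langle\cT_{M,xu},\phi\rangle$. By [{\bf1}], this is a finite continuous function of $x\in\R$, and $\tau(1)>0$. Let $\cT'$ be the tropical current on $\C^{n+1}$ associated with $M$ and the linear map $(z,s)\mapsto\lambda z+su$. Write $s=x+iy$. For a test function $w(s)$,
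$$\langle\cT',w\,dA\wedge\phi\rangle=\int w(s)\,\tau(x)\,dA .$$
Indeed, for smooth potentials this is Fubini's theorem, and the general case follows by uniform approximation.

By [{\bf3}], $\cT'$ is an integral of pieces of complex affine subspaces with only finitely many directions. On each of them $|\nabla s|$ is constant, so $|\nabla s|\le C|\nabla s|^2$ on all of them. Also $|d\phi|\le C|\phi|$. As $\cT'$ is closed, for $w\ge0$ we get
$$
\Big|\int\frac{\partial w}{\partial x}\,\tau\,dA\Big|=\big|\langle\cT',w\,dy\wedge d\phi\rangle\big|\le C\langle\cT',w\,dA\wedge\phi\rangle=C\int w\,\tau\,dA .
$$
Thus $\tau'\le C\tau$ in the sense of distributions, and $\tau(0)\ge e^{-C}\tau(1)>0$. \qed

\section{Tropical fans and their currents}\label{s7}

Here $\lambda$ is again arbitrary. The variety $M$ has pure codimension $k$ and dimension $\ell=N-k$. From the preceding sections we use only Lemmas \ref{sard} and \ref{local}.

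\subsection{Tropical fans}
The fan $\Trop M$ is the limit, as $\eps\to0$, of the sets $\eps\re\widetilde M$. Its $\ell$-dimensional cones $K$ carry positive integer weights $m_K$. We index the orbits $O_K$ of a toric variety so that $\exp(xu)$ tends to a point of $O_K$ as $x\to+\infty$ when $u$ is interior to $K$. The following facts are standard.
\par\smallskip\noindent
(T1) Given finitely many equidimensional varieties, there is a smooth projective toric variety $\overline\T$ with the following properties for each of them. The fan $\Trop M$ is a subfan of the fan of $\overline\T$. The closure $\overline M$ meets $O_K$ only if $K\subset\Trop M$, and then in codimension $k$. For $\dim K=\ell$, the intersection number of $\overline M$ and $O_K$ is $m_K$. See \cite{Te} and \cite[Chapter 6]{MS}.
\par\noindent
(T2) A representation \eqref{rep} exists, because the ring of Minkowski weights of a smooth projective fan is generated by ample divisors \cite{FS,KKE}. The product of fans is the limit of the transversal intersections of their small general translates.
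\par\noindent
(T3) For $t\in\T$ outside an algebraic hypersurface, the intersection $tM\cap W$ of equidimensional varieties is proper and generically transversal, and its fan is $\Trop M\cdot\Trop W$. Likewise, $k$ Laurent polynomials with fixed supports and with coefficients outside an algebraic hypersurface define a variety with fan $\cK_{\Gamma_1}\cdots\cK_{\Gamma_k}$, where $\Gamma_i$ are their Newton polytopes. See \cite[\S\S3.6, 4.6]{MS}.

\subsection{A formula for the tropical current}
For linearly independent forms $\mu=(\mu_1,\dots,\mu_k)$ on $\C^n$ and $b\in\R^k$, put
$$
[\mu,b]=(2\pi)^{-k}\int_{\R^k}[\{z\colon\mu(z)=b+i\theta\}]\,d\theta=\bigwedge_jdd^c\max(\re\mu_j,b_j).
$$
This is a translate of a current $[E]$ for the spanning subspace $E=\{\re\mu=0\}$. For dependent forms put $[\mu,b]=0$. For an $\ell$-dimensional cone $K$, let $\xi_K$ be a basis of the lattice of integer linear forms vanishing on $K$. The forms $\xi_K\circ\lambda$ are independent exactly when $\C K+L=\C^N$. Put
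$$\cU=\sum\nolimits_Km_K\mathbf 1_{K+i\R^N}[\xi_K,0],\qquad P_K(v)=\{z\colon v+\re\lambda z\in K\}.$$
The current $\cU$ on $\C^N$ is the lift of the tropical current of \cite{Ba}. Formulas of the following kind appear in \cite{K14,BD}; we include a proof.

\begin{proposition}\label{formula}
Properties {\rm[{\bf1}]--[{\bf3}]} hold. For almost all $v\in\R^N$,
\begin{equation}\label{expl}
\cT_{M,v}=\sum\nolimits_Km_K\,\mathbf 1_{P_K(v)}\,[\xi_K\circ\lambda,\,-\xi_K(v)] .
\end{equation}
\end{proposition}
\begin{proof}
Bedford--Taylor products are continuous under uniform convergence of the potentials. By the Chern--Levine--Nirenberg inequality, a product of $k$ factors with uniformly Lipschitz potentials has mass at most $C\rho^{2n-k}$ in every ball of radius $\rho$; see \cite[Chapter III]{De}. In particular it does not charge polyhedra of real codimension $k+1$. A change of $v$ by $v'$ changes the potentials by at most $C|v'|$. Replacing one factor at a time and moving $dd^c$ to the test form gives the Lipschitz property in [{\bf1}]. The scaling identity follows from the homogeneity of $H_\Gamma$.

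Next we show that $\cT_M=\cU$ when $\lambda$ is the identity. By linearity, consider one term of \eqref{rep}. Translate its factors by small general vectors. Outside a polyhedral set of codimension $k+1$, near a point of the intersection, each potential is the maximum of two affine functions. The product is then locally of the form $[\mu,b]$, where $\mu$ consists of edge vectors of the polytopes. The index of the lattice generated by $\mu$ in its saturation is the weight of the transversal intersection. So the identity holds for the translated hypersurfaces, and we pass to the limit by (T2).

Let $\rho$ be a test function on $\C^N$. Let $\Psi$ be the direct image of $\phi(z)\wedge\rho(\zeta)\,d\vol(\zeta)$ under the map $(z,\zeta)\mapsto\zeta+\lambda z$. It is a test form on $\C^N$, and
\begin{equation}\label{slice}
\langle[\widetilde M],\Psi\rangle=\int\rho(\zeta)\Big(\int_{X^\circ_\zeta}\phi\Big)d\vol,\qquad
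\langle\cU,\Psi\rangle=\int\rho(\zeta)\,\langle\cT_{M,\re\zeta},\phi\rangle\,d\vol .
\end{equation}
The first identity is Fubini's theorem with Lemma \ref{sard}. The second follows from the preceding paragraph by smoothing the potentials. Fubini's theorem, applied to the affine pieces of $\cU$, gives the second identity also with the right side of \eqref{expl} in place of $\cT_{M,v}$. This proves \eqref{expl} almost everywhere. The rest of [{\bf1}], and [{\bf2}], follow by continuity in $v$.

Finally, fix $v$ for which \eqref{expl} holds. By scaling it holds for $v/r$. As $r\to\infty$, each nonempty polyhedron $P_K(v)/r$ tends to the cone $P_K(0)$. This gives [{\bf3}].
\end{proof}

\subsection{Toric tongues}
The following is a version of \cite[Theorem A]{Ba} that is uniform under translations. Its proof uses the approximation by toric tongues of \cite[Theorem 7]{K20}.

\begin{proposition}\label{torus}
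For every test form $\Psi$ of bidegree $(\ell,\ell)$ on $\C^N$,
$$\sup\nolimits_{a\in\C^N}\big|\langle[\widetilde M]-\cU,\Psi_r(\cdot-a)\rangle\big|=o(r^{2N-k}).$$
\end{proposition}
\begin{proof}
Take $\overline\T$ as in (T1). For an $\ell$-dimensional cone $K$, the functions $\exp\xi_K$ are coordinates on $O_K$. The set $\overline M\cap O_K$ consists of points $c$ with multiplicities $m_c$, and $\sum m_c=m_K$. Choose $b_c\in\R^N$ with $\xi_K(b_c)=\log|c|$. Let $\cU^0$ be the sum over all $K$ and $c$, with weights $m_c$, of the currents of integration over the tongues
$$\{\zeta\colon\exp\xi_K(\zeta)=c,\ \re\zeta\in b_c+K\}.$$
Translating each tongue by $-b_c$ and averaging over translations in $i[0,2\pi]^N$ turns $\cU^0$ into $\cU$. These translations are bounded, so $\langle\cU^0-\cU,\Psi_r(\cdot-a)\rangle=O(r^{2N-k-1})$. It remains to estimate $D=[\widetilde M]-\cU^0$. By Lemma \ref{local}, the mass of $D$ in unit balls is bounded.

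Consider a sequence $a_j\in\C^N$ with $e^{a_j}\to y\in O_K$, where $K$ is any cone of the fan of $\overline\T$. In toric coordinates one sees that $\re a_j$ stays at a bounded distance from $K$ and moves away from its proper faces. If $a_j\in\widetilde M$, then $K\subset\Trop M$ by (T1). Since $\overline\T$ is compact, $D$ is supported within a bounded distance of $\Trop M+i\R^N$.

Let $\cK'$ be the union of the cones of $\Trop M$ of dimension less than $\ell$. We claim that the translates of $D$ by $-a_j$ tend weakly to zero if $\dist(\re a_j,\cK')\to\infty$. We may assume that $e^{a_j}\to y\in O_K$. If $K\not\subset\Trop M$, then $\re a_j$ moves away from $\Trop M$, and the claim is clear. Otherwise $K$ is a maximal cone of $\Trop M$. Near each point $c$, the variety $\overline M$ is an $m_c$-sheeted branched covering over the coordinates transversal to $O_K$, and its fibre over the origin is $c$. Hence, on compact sets, the translates of $\widetilde M$ collapse with $m_c$ sheets onto the affine subspaces forming $\{\zeta\colon e^\zeta y=c\}$. Their volumes are bounded, and a closed positive $(k,k)$-current carried by a connected submanifold of codimension $k$ is a multiple of it. So they converge to $\sum m_c[\{e^\zeta y=c\}]$. The translates of $\cU^0$ have the same limit, which proves the claim.

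It suffices to take $\Psi=g\gamma$, where $g$ is a function and $\gamma$ is a constant form. Let $b$ be a smooth compactly supported probability density, and put $\psi(w)=\langle D,b(\cdot-w)\gamma\rangle$. The mass of $D$ in any ball of radius $r\geq1$ is $O(r^{2N-k})$. Therefore
$$
\langle D,\Psi_r(\cdot-a)\rangle=\int g\Big(\frac{w-a}r\Big)\psi(w)\,d\vol(w)+O(r^{2N-k-1}).
$$
The function $\psi$ is bounded and is supported within a bounded distance of $\Trop M+i\R^N$. By the claim, $|\psi|\le\eps$ outside the $R$-neighbourhood of $\cK'+i\R^N$ for some $R=R(\eps)$. So the integral is at most $C\eps r^{2N-k}+C_Rr^{2N-k-1}$, uniformly in $a$.
\end{proof}

\begin{corollary}\label{macro}
In the notation of Section \ref{s5}, $(\Phi_r-\tau_r)*\rho^r\to0$ uniformly on $\C^N$ for every test function $\rho$.
\end{corollary}
\begin{proof}
Let $\Psi$ correspond to $\phi$ and $\rho(-\zeta)$ as in \eqref{slice}. Replacing these by $\phi_r$ and $\rho((a-\zeta)/r)$ replaces $\Psi$ by $r^{2n}\Psi_r(\cdot-a)$. So the value of the convolution at $a$ is $r^{k-2N}\langle[\widetilde M]-\cU,\Psi_r(\cdot-a)\rangle$.
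\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} F. Babaee, \emph{Dynamical tropicalisation}, J. Geom. Anal. 33 (2023); arXiv:2112.09112.
\bibitem{BD} F. Babaee, T.-C. Dinh, \emph{Continuity of the superpotentials and slices of tropical currents}, arXiv:2506.09828.
\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
\bibitem{Dl} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Grenoble, 2012.
\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.
\bibitem{Es} A. I. Esterov, \emph{Densities of topological invariants of quasi-periodic subanalytic sets}, Izv. Math. 73:3 (2009), 611--626.
\bibitem{FS} W. Fulton, B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.
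\bibitem{Ga} F. P. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. 29 (2023); arXiv:2203.13767.
\bibitem{K81} B. Ya. Kazarnovskii, \emph{On zeros of exponential sums}, Dokl. Akad. Nauk SSSR 257:4 (1981), 804--808.
\bibitem{K84} B. Ya. Kazarnovskii, \emph{Newton polyhedra and roots of systems of exponential sums}, Funktsional. Anal. i Prilozhen. 18:4 (1984), 40--49.
\bibitem{K14} B. Ya. Kazarnovskii, \emph{Action of the complex Monge--Amp\`ere operator on piecewise-linear functions and exponential tropical varieties}, Izv. Math. 78:5 (2014); arXiv:1212.5503.
\bibitem{K20} B. Ya. Kazarnovskii, \emph{Ring of conditions for $\C^n$}, arXiv:2007.09046.
\bibitem{K22} B. Ya. Kazarnovskii, \emph{The quasi-algebraic ring of conditions of $\C^n$}, Izv. Math. 86:1 (2022), 169--202.
\bibitem{K25} B. Ya. Kazarnovskii, \emph{On exponential algebraic geometry}, Russian Math. Surveys 80:1 (2025), 1--49; arXiv:2406.17203.
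\bibitem{K26} B. Ya. Kazarnovskii, \emph{Around the ``Fundamental Theorem of Algebra''}, arXiv:2510.10301; extended version, arXiv:2601.01458.
\bibitem{KKE} B. Ya. Kazarnovskii, A. G. Khovanskii, A. I. Esterov, \emph{Newton polytopes and tropical geometry}, Russian Math. Surveys 76:1 (2021), 91--175.
\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.
\bibitem{MS} D. Maclagan, B. Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem{So} E. Soprunova, \emph{Zeros of systems of exponential sums and trigonometric polynomials}, arXiv:math/0401074.
\bibitem{Te} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007), 1087--1104.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}
\end{document}
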